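\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bl}{\operatorname{bl}}

\title[Odd-order Latin squares with bounded blocking sets]{Latin Squares of Odd Order Whose Transversals All Meet a Bounded Set of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B15; Secondary 05C70, 05B45, 05D15}
\keywords{Latin squares, transversals, Ryser's conjecture, outline squares, Latin trades, tilings}

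\begin{document}

\begin{abstract}
Ryser's conjecture asserts that every Latin square of odd order has a
transversal. We show that it holds, if at all, by only a bounded margin.
There is an absolute constant $C$ such that, for every odd $n$, some Latin
square of order $n$ has a set of at most $C$ cells that meets every
transversal. In particular, this square has at most $C$ disjoint
transversals; the earlier upper bounds known to us are linear in $n$.
For $n=48q+9$ with $q\ge1$, a set of $49$ cells suffices. We also construct,
for every odd $n\ge3$, a partial Latin square of order $n$ with exactly two
empty cells and no transversal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $n$ is an odd positive integer. A \emph{partial Latin square}
of order $n$ is a set of triples (row, column, symbol), called
\emph{entries}, on $n$ rows, $n$ columns and $n$ symbols, in which no two
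entries agree in two coordinates. It is a \emph{Latin square} if it has $n^2$
entries. A \emph{transversal} is a set of $n$ entries no two of which agree
in any coordinate. We write $\lambda(L)$ for the largest number of disjoint
transversals of $L$. We write $\bl(L)$ for its \emph{blocking number}, the
least size of a set of entries that meets every transversal. Every row is
such a set, so
\[
\lambda(L)\le\bl(L)\le n.
\]

Transversals arise where the row-by-row construction of a Latin square stops.
A row that can be added to a $k\times n$ Latin rectangle is a perfect matching
of an $(n-k)$-regular bipartite graph. By K\H{o}nig's theorem there are $n-k$
disjoint such matchings, so no $n-k-1$ edges meet them all. Their number, a
permanent, is nearly the same for almost all rectangles when $k=o(n)$; this is
how Li \cite{Li} extends the enumeration of Godsil and McKay
\cite{GodsilMcKay} to that range. When $k=n$, a further row cannot disagree
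everywhere with all the existing rows. The best it can do is agree with each
of them exactly once, and it then describes a transversal. The number of
transversals is a three-dimensional permanent, and even its positivity is a
long-standing problem. Cyclic squares of even order have no transversal.
Ryser \cite{Ryser} conjectured that every square of odd order has one.

The positive results suggest that there is room to spare. Montgomery
\cite{Montgomery} proved that every large Latin square has a partial
transversal with $n-1$ entries. Almost every Latin square has
$(e^{-1/2}+o(1))\,n!^2/n^n$ transversals \cite{EMM} and decomposes into $n$
of them \cite{BowtellMontgomery}. In the other direction, constructions of
Mann \cite{Mann} and Evans \cite{Evans} give squares of every odd order $n>3$
with $\lambda(L)\le(n+1)/2$; see the survey \cite{WanlessSurvey}. Wanless and
Webb \cite{WanlessWebb}, Egan and Wanless \cite{EganWanless}, and Ghafari and
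Wanless \cite{GhafariWanless} found odd-order squares with further
restrictions on their transversals. The last two papers also construct squares
of even order whose transversals all share an entry. For large odd $n$,
however, we know of no earlier construction with $\lambda(L)=o(n)$. We prove
that even $\bl(L)$ can be bounded.

\begin{theorem}[Bounded blocking sets]\label{thm:main}
There is an absolute constant $C$ such that, for every odd $n$, some Latin
square $L$ of order $n$ satisfies
\begin{equation}\label{eq:main}
\bl(L)\le C.
\end{equation}
If $n=48q+9$ with $q\ge1$, then some Latin square $L$ of order $n$ satisfies
\begin{equation}\label{eq:main49}
\bl(L)\le49.
\end{equation}
\end{theorem}

Thus the natural robust forms of Ryser's conjecture are false at all large odd
orders.

\begin{corollary}[Packing, spread and sampling]\label{cor:robust}
For every odd $n$ there is a Latin square $L$ of order $n$ with the following
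properties.
\begin{enumerate}
\item $L$ has at most $C$ disjoint transversals.
\item Under any probability distribution on the transversals of $L$, some
entry is used with probability at least $1/C$.
\item If each entry is retained independently with probability $p$, then the
retained entries contain a transversal with probability at most $Cp$.
\end{enumerate}
\end{corollary}

Erasing a blocking set leaves a partial Latin square without a transversal.
If we do not insist that the partial square can be completed, two empty cells
are enough.

\begin{theorem}[Two empty cells]\label{thm:two}
For every odd $n\ge3$ there is a partial Latin square of order $n$ with
$n^2-2$ entries and no transversal.
\end{theorem}

\begin{remark}[Size of the constant]\label{rem:constants}
The construction has a parameter $t$, and the proof gives these bounds.
\begin{center}
\small
\begin{tabular}{@{}lrl@{}}
\toprule
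order & $t$ & bound on $\bl(L)$\\
\midrule
$n=48q+9$, $q\ge1$ & $1$ & $49$\\
$n$ large, $(n+1)/2\bmod192\in[48,144]$ & $1$ & $3525$\\
all other large odd $n$ & $193$ & $3525\cdot193^2$\\
\bottomrule
\end{tab}
\end{center}
We have not tried to optimize them. The theorems do not refute Ryser's
conjecture, since we do not exclude transversals through the blocking set.
\end{remark}

The proof begins with an obstruction to transversals that exists at odd
orders. In the simplest case, write $n=2m+1$. Group the rows into $m$ pairs,
numbered $0,\dots,m-1$, and one single row, numbered $m$. Do the same for
columns and symbols. Call the sum of the three class numbers of an entry its
level. One can very nearly fill the square with entries of levels $m-1$,
$2m-1$ and $2m$, so that the single row, column and symbol carry only level
$2m$. A transversal has total level $3m^2$, and this forces it to contain
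exactly one entry of level $2m$. That entry would have to lie in the single
row, the single column and the single symbol, which is impossible. The only
flaw is that the filling uses the type $(m,m,m)$ with multiplicity $-1$, as in
the improper squares of Jacobson and Matthews \cite{JacobsonMatthews}.
Summing labels over a transversal is the classical device behind the
$\Delta$-lemma of \cite{Evans,WanlessWebb,EganWanless}, and working with
classes is Hilton's method of outline squares \cite{Hilton}.

The remaining task is to remove the negative multiplicity. A switch along a
cycle in two rows, of the kind used in \cite{Li}, would create linearly many
entries of the wrong level. We use instead a trade built from a tiling of a
torus. Trades from dissections go back to Dr\'apal \cite{Drapal}, and Szabados
\cite{Szabados} used them to find trades of logarithmic size in cyclic groups.
Exact dissections cannot do better in general; compare Kenyon \cite{Kenyon}.
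Our array has two adjacent levels available on half of the torus, which lets
us use tiles of size $p\times(p+1)$ there. Boundedly many tiles then suffice,
subject to a congruence condition. We meet that condition by allowing either
$1$ or $193$ single rows. No earlier result is needed in the proofs.

\section{Outline arrays and their lifts}\label{sec:outline}

Let $I_1,I_2,I_3$ be finite sets with weights $w_a:I_a\to\{1,2\}$, each of
total weight $n$. An integer array $N$ on $I_1\times I_2\times I_3$ is
\emph{balanced} if its line sums are
\begin{equation}\label{eq:balanced}
\sum_kN(i,j,k)=w_1(i)w_2(j),\quad
\sum_jN(i,j,k)=w_1(i)w_3(k),\quad
\sum_iN(i,j,k)=w_2(j)w_3(k).
\end{equation}
The values of a balanced array sum to $n^2$.

Partition $n$ rows into classes of sizes $w_1(i)$, and partition $n$ columns
and $n$ symbols according to $w_2$ and $w_3$. The \emph{type} of an entry is
the triple of its classes. A \emph{lift} of $N$ is a partial Latin square with
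exactly $N(i,j,k)$ entries of each type $(i,j,k)$. The next lemma is a simple
case of Hilton's argument \cite{Hilton}.

\begin{lemma}[Lifting]\label{lem:lift}
A nonnegative integer array whose line sums are at most those in
\eqref{eq:balanced} has a lift. If the array is balanced, the lift is a Latin
square.
\end{lemma}

\begin{proof}
The edges of a bipartite multigraph can be coloured red and blue so that the
two degrees of each vertex differ by at most one. Indeed, split each vertex
into vertices of degree two and at most one vertex of degree one, and colour
the resulting paths and even cycles alternately.

Suppose that $w_1(i)=2$. The slice $N(i,\cdot,\cdot)$ is a bipartite multigraph
in which $j\in I_2$ has degree at most $2w_2(j)$ and $k\in I_3$ has degree at
most $2w_3(k)$. Replace $i$ by two indices of weight one, whose slices are the
two colour classes. The bounds on all line sums persist. Repeat this in each
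coordinate until every weight is one. All line sums are then at most one, so
the array is the indicator of a partial Latin square. If $N$ is balanced, that
partial square has $n^2$ entries.
\end{proof}

A \emph{diagonal} is a multiset of $n$ triples in which every $i\in I_a$ occurs
exactly $w_a(i)$ times in coordinate $a$, for $a=1,2,3$. The types of the
entries of a transversal form a diagonal.

\section{A signed outline with no positive diagonal}\label{sec:signed}

\subsection{The array}

Let $t$ be an odd positive integer, and suppose that
\[
n=2M-t,\qquad M\ge2t.
\]
Take $I_1=I_2=I_3=\Z_M$. Define $\rho_a:\Z_M\to\{0,\dots,M-1\}$ by
\[
\rho_1(i)\equiv ti+t-1,\qquad \rho_2(i)\equiv\rho_3(i)\equiv ti\pmod M.
\]
Call $i$ \emph{thin} in coordinate $a$ if $\rho_a(i)\ge M-t$. Let $\theta_a(i)$
be the indicator of this property, and put $w_a=2-\theta_a$. Then
\begin{equation}\label{eq:step}
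\rho_a(i+1)=\rho_a(i)+t-M\theta_a(i).
\end{equation}
In particular, $i$ is thin exactly when $\rho_a(i+1)\le t-1$. Summing
\eqref{eq:step} over $i$ shows that each coordinate has exactly $t$ thin
classes, so its total weight is $n$.

Call $(i,j,k)$ \emph{main} if $i+j+k\equiv-2$ and \emph{low} if
$i+j+k\equiv-3\pmod M$. For a main triple, define $\nu\in\{1,2,3\}$ by
\begin{equation}\label{eq:nu}
\rho_1(i)+\rho_2(j)+\rho_3(k)=\nu M-t-1.
\end{equation}
For a low triple, define $\sigma\in\{0,1,2\}$ by
\begin{equation}\label{eq:sigma}
\rho_1(i+1)+\rho_2(j+1)+\rho_3(k+1)=\sigma M+t-1.
\end{equation}
The array $A$ vanishes on all other triples and is given on these by
\begin{equation}\label{eq:A}
\begin{array}{c|ccc|ccc}
&\nu=1&\nu=2&\nu=3&\sigma=0&\sigma=1&\sigma=2\\ \hline
A&4&2&1&-1&0&2.
\end{array}
\end{equation}

\begin{lemma}[Thin coordinates]\label{lem:thin}
A main triple has no thin coordinate if $\nu=1$, at most two if $\nu=2$, and
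three if $\nu=3$. A low triple has three thin coordinates if $\sigma=0$ and
none if $\sigma=2$.
\end{lemma}

\begin{proof}
In \eqref{eq:nu}, each term is at most $M-t-1$ if $\nu=1$, and at least $M-t+1$
if $\nu=3$. Three thin coordinates give a sum of at least $3M-3t>2M-t-1$, which
excludes $\nu=2$. In \eqref{eq:sigma}, each term is at most $t-1$ if
$\sigma=0$, and at least $t+1$ if $\sigma=2$.
\end{proof}

\begin{lemma}[Line sums]\label{lem:A-balanced}
The array $A$ is balanced.
\end{lemma}

\begin{proof}
Fix $i$ and $j$. Their line contains one main triple $(i,j,k)$ and one low
triple $(i,j,k-1)$. By \eqref{eq:step}, the parameters of these two triples
satisfy
\begin{equation}\label{eq:sigma-nu}
\sigma=\nu-\theta_1(i)-\theta_2(j).
\end{equation}
Lemma~\ref{lem:thin} leaves five cases:
\[
\begin{array}{c|ccccc}
\nu&1&2&2&2&3\\
\theta_1(i)+\theta_2(j)&0&0&1&2&2\\
\sigma&1&2&1&0&1\\ \hline
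\text{line sum}&4+0&2+2&2+0&2-1&1+0.
\end{array}
\]
In each case the sum is $w_1(i)w_2(j)$. Since \eqref{eq:step} holds in every
coordinate, the same calculation applies in the other two directions.
\end{proof}

\subsection{The obstruction}

\begin{proposition}[No positive diagonal]\label{prop:obstruction}
Every diagonal contains a triple on which $A\le0$.
\end{proposition}

\begin{proof}
Put $g=\gcd(t,M)$ and $h=(t+g)/2$. Both $t$ and $g$ are odd, so $h$ is an
integer with $1\le h\le t<M$. Suppose that $A>0$ on all triples of some
diagonal. Let $b$ be the number of its low triples, all of which have
$\sigma=2$. Let $c_\nu$ be the number of its main triples with parameter $\nu$.

We first sum $i+j+k$ over the diagonal, modulo $M$. The thin classes of
coordinates $2$ and $3$ are $\lceil rM/t\rceil-1$ for $1\le r\le t$. As $r$
varies, $-rM\bmod t$ takes each of the values $0,g,\dots,t-g$ exactly $g$
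times. These classes therefore sum to
\[
M\,\frac{t+1}2+\frac{t-g}2-t\equiv-h\pmod M.
\]
Since $\rho_1(i)=M-1-\rho_2(-1-i)$, a class $i$ is thin in coordinate $1$
exactly when $-2-i$ is thin in coordinate $2$. So the thin classes of
coordinate $1$ sum to $h-2t$ modulo $M$. Using $2\sum_{i\in\Z_M}i\equiv0$, we
obtain
\[
-2n-b\equiv\sum_{a=1}^3\sum_iw_a(i)\,i\equiv2t+h\pmod M.
\]
As $-2n\equiv2t$, this says that $b\equiv-h\pmod M$. Hence
\begin{equation}\label{eq:b-large}
b\ge M-h.
\end{equation}

Next we sum $\rho_1(i)+\rho_2(j)+\rho_3(k)$ over the diagonal, as an integer.
The functions $\rho_2$ and $\rho_3$ take each of the values $0,g,\dots,M-g$
exactly $g$ times. Thus, for $a=2,3$,
\[
\sum_iw_a(i)\rho_a(i)
=M(M-g)-g\sum_{r=1}^{t/g}(M-rg)
=M^2-hn.
\]
The values of $\rho_1$ are those of $\rho_2$ increased by $g-1$, with the same
weights. The total over the diagonal is therefore $3M^2-3hn+(g-1)n$.

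A main triple contributes $(M-t-1)+(\nu-1)M$ to this total. A low triple with
$\sigma=2$ has no thin coordinate, so by \eqref{eq:step} and \eqref{eq:sigma}
it contributes $(M-t-1)+(M-t)$. Subtracting $n(M-t-1)$ gives
\begin{equation}\label{eq:count}
(c_2+2c_3)M+b(M-t)
=3M^2-n(M+h)
=(M-h)(M-t)+\frac{3t-g}2\,M.
\end{equation}
By \eqref{eq:b-large}, it follows that $2(c_2+2c_3)\le3t-g$.

On the other hand, the diagonal must use all $3t$ thin classes. By
Lemma~\ref{lem:thin},
\[
3t\le2c_2+3c_3\le2(c_2+2c_3)\le3t-g,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $t=1$ and $M=(n+1)/2$. The only negative value of $A$ is
$A(-1,-1,-1)=-1$. Raise it to zero, and lower $A$ from $2$ to $1$ at each of
\[
(0,-1,-1),\qquad(-1,0,-1),\qquad(-1,-1,0).
\]
Each line through $(-1,-1,-1)$ contains one of these three triples, so no line
sum increases. The new array is nonnegative, has total $n^2-2$, and is
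supported where $A>0$. It has a lift by Lemma~\ref{lem:lift}, and the lift has
no transversal by Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Trades from tilings by near-squares}\label{sec:trades}

Above each point $(x,y)\in\Z_M^2$ lie one main triple and one low triple. Call
the point \emph{flexible} if $A=2$ on its low triple. By \eqref{eq:sigma},
\begin{equation}\label{eq:flexible}
(x,y)\text{ is flexible}
\quad\Longleftrightarrow\quad
\rho_1(x+1)+\rho_2(y+1)\ge M+t.
\end{equation}

A \emph{tile} is a rectangle $T=[x,x+p]\times[y,y+q]$ in the torus
$(\mathbb R/M\Z)^2$, with integer corners, $1\le p,q<M$ and $|p-q|\le1$. A
\emph{tiling} is a family of tiles with disjoint interiors that covers the
torus. For a tile $T$, put $z=-2-x-y-\max\{p,q\}$ and define an array on
$\Z_M^3$ by
\begin{equation}\label{eq:tau}
\tau_T=\1_{(x,y,z)}+\1_{(x+p,\,y+q,\,z)}-\1_{(x+p,\,y,\,z)}-\1_{(x,\,y+q,\,z)}.
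\end{equation}
If $p=q$, both subtracted triples are main. Otherwise one is main and one is
low. The low one lies above $(x,y+q)$ if $p>q$ and above $(x+p,y)$ if $p<q$. We
call this point the \emph{short corner} of $T$.

\begin{lemma}[The trade of a tiling]\label{lem:trade}
For every tiling $\cT$, all line sums of $\sum_{T\in\cT}\tau_T$ vanish. At most
two of the subtracted triples, counted with multiplicity, lie above any one
point.
\end{lemma}

\begin{proof}
Each $\tau_T$ has zero sum on every line along which the first or the second
coordinate varies. For the third direction, let $\chi_T(u,v)$ indicate that $T$
contains $[u,u+1]\times[v,v+1]$. Then
\[
\sum_z\tau_T(u,v,z)
=\chi_T(u,v)-\chi_T(u-1,v)-\chi_T(u,v-1)+\chi_T(u-1,v-1).
\]
Since $\sum_T\chi_T=1$, the sum over $T$ is zero.

A triple is subtracted above $(u,v)$ only for a tile whose lower-right or
upper-left corner is $(u,v)$. Tiles have disjoint interiors, so there is at
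most one tile of each kind.
\end{proof}

\begin{proposition}[Repair criterion]\label{prop:repair}
Suppose that for each triple $e=(i,j,k)$ with $A(e)<0$ we are given a tiling
$\cT_e$ containing the tile $[i,i+1]\times[j,j+1]$. Suppose also that
\begin{enumerate}
\item every short corner of every $\cT_e$ is flexible;
\item $A\ge2$ on the main triple above every corner of every $\cT_e$;
\item tilings belonging to different triples have no corner in common.
\end{enumerate}
Then some Latin square $L$ of order $n$ satisfies
\[
\bl(L)\le\sum_e\bigl(2|\cT_e|-1\bigr).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:A-balanced} and~\ref{lem:trade}, the array
\[
N=A+\sum_e\sum_{T\in\cT_e}\tau_T
\]
is balanced. By (3) and Lemma~\ref{lem:trade}, each triple is subtracted at
most twice. By (1) and (2), a triple is subtracted only if $A\ge2$ there. A
negative triple $e=(i,j,k)$ is low and has $A(e)=-1$. For the tile
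$[i,i+1]\times[j,j+1]$ we have $z=-3-i-j=k$, so this tile adds $\1_e$. Hence
$N\ge0$.

Let $L$ be a lift of $N$, and let $B$ be the set of its entries whose type has
$A\le0$. By Proposition~\ref{prop:obstruction}, $B$ meets every transversal.
Each tile adds two triples, and each $e$ absorbs one added triple. This gives
the stated bound on $|B|$.
\end{proof}

\section{A bounded tiling containing a unit square}\label{sec:tiling}

For any integer $a$ with $2\le a\le M-2$, the torus is the union of the
following five rectangles, which have disjoint interiors:
\begin{equation}\label{eq:pinwheel}
\begin{gathered}
U=[-1,0]^2,\qquad
R_0=[0,a]\times[-1,a-1],\qquad
R_1=[a,M]\times[0,a-1],\\
R_2=[a,M-1]\times[a-1,M],\qquad
R_3=[-1,a]\times[a-1,M-1].
\end{gathered}
\end{equation}
Indeed, the strip $0\le x\le a$ is filled by $R_0$ and $R_3$, the strip
$a\le x\le M-1$ by $R_1$ and $R_2$, and the strip $-1\le x\le0$ by $U$, $R_1$
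and $R_3$. Both $U$ and $R_0$ are squares. The next lemma confines the
difference between the sides of a rectangle to a chosen quarter of it.

\begin{lemma}[Quartering]\label{lem:quarter}
Let $R$ be a $W\times H$ integer rectangle with $d=|W-H|\ge1$ and
$\min\{W,H\}>2d$, and choose one of its corners. Then $R$ can be cut into
three integer squares, at most $d^2/4$ further unit squares, and a rectangle
$R'$ at the chosen corner. The sides of $R'$ are $p+d$ and $p-d$, for an
integer $p$ between $W/2$ and $H/2$. Each new corner is within $d$, in each
coordinate, of the centre of $R$ or the midpoint of a side of $R$.
\end{lemma}

\begin{proof}
After reflections we may assume that $R=[0,W]\times[0,H]$, that $W>H$, and that
the chosen corner is $(W,H)$. Choose an integer $p\in[H/2,W/2]$, so that
$H-p\le p\le W-p<H$. Remove the squares
\[
[0,p]^2,\qquad[p,W]\times[0,W-p],\qquad[0,H-p]\times[p,H].
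\]
What remains is $R'=[H-p,W]\times[W-p,H]$ together with
$[H-p,p]\times[p,W-p]$. The sides of the last rectangle sum to $d$, so it
consists of at most $d^2/4$ unit squares. The remaining assertions can be read
from these coordinates.
\end{proof}

From now on all implied constants are absolute. Put
$\Gamma=\{0,\tfrac1{192},\dots,\tfrac{191}{192}\}$.

\begin{proposition}[Bounded tiling]\label{prop:tiling}
Let $M=192\ell+r$ be sufficiently large, with $48\le r\le144$. There is a
tiling with at most $1763$ tiles, one of which is $U$, in which every corner
has the form
\[
M(\alpha,\beta)+O(1)\pmod M,\qquad\alpha,\beta\in\Gamma.
\]
Moreover, $(\alpha,\beta)=(0,0)$ only at the four corners of $U$, and
$\alpha+\beta>1$ at every corner of a tile that is not a square.
\end{proposition}

\begin{proof}
Use \eqref{eq:pinwheel} with $a=\lceil M/2\rceil$. Each of $R_1,R_2,R_3$ has
sides within $3/2$ of $M/2$, and its two sides differ by at most $2$. If it is
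a square, keep it as a tile. Otherwise apply Lemma~\ref{lem:quarter} twice.
The first time choose the upper-right corner. The second time choose the
upper-left corner for $R_1$, the lower-left for $R_2$, and the lower-right for
$R_3$. Up to $O(1)$, the remaining rectangles are $M$ times
\begin{equation}\label{eq:three-places}
[\tfrac34,\tfrac78]\times[\tfrac38,\tfrac12],\qquad
[\tfrac34,\tfrac78]\times[\tfrac34,\tfrac78],\qquad
[\tfrac38,\tfrac12]\times[\tfrac34,\tfrac78].
\end{equation}

After the first step, the sides of the remaining rectangle are within
$3/4+2=11/4$ of $M/4$ and differ by at most $4$. After the second, they are
within $11/8+4<6$ of
\[
M/8=24\ell+r/8,\qquad6\le r/8\le18.
\]
Each side therefore lies between $24\ell$ and $24(\ell+1)$, and so is a sum of
$24$ terms from $\{\ell,\ell+1\}$. Cut each remaining rectangle into the
corresponding $24\times24$ grid. All its pieces are tiles. The total number of
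tiles is at most
\[
2+3\bigl((3+1)+(3+4)+24^2\bigr)=1763.
\]

The corners in \eqref{eq:pinwheel} have $\alpha,\beta\in\{0,\frac12\}$, and
those with $\alpha=\beta=0$ are corners of $U$. A corner created by quartering
has $\alpha,\beta\in\frac18\Z$, and at least one of them is an odd multiple of
$\frac14$ or of $\frac18$. Since $\ell=M/192+O(1)$, a grid corner has
$(\alpha,\beta)\in\Gamma^2$ in one of the sets \eqref{eq:three-places}. There
$\alpha+\beta\ge9/8$. Only grid tiles can fail to be squares.
\end{proof}

\section{Removing the negative multiplicities}\label{sec:proof}

\begin{proof}[Proof of \eqref{eq:main}]
Since $\bl(L)\le n$ for every Latin square, we may assume that $n$ is large.
The integers $(n+1)/2$ and $(n+193)/2$ differ by $96$, so one of them has
residue in $[48,144]$ modulo $192$. Call it $M$. Then
\[
n=2M-t,\qquad t\in\{1,193\},\qquad t\equiv1\pmod{192}.
\]
Form the array $A$ of Section~\ref{sec:signed}. If $e=(i,j,k)$ has $A(e)<0$,
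then $e$ is low, and $i$ and $j$ are thin by Lemma~\ref{lem:thin}. There are
thus at most $t^2$ such triples. Let $\cT_e$ be the tiling of
Proposition~\ref{prop:tiling} translated by $(i+1,j+1)$, so that it contains
$[i,i+1]\times[j,j+1]$.

A corner of $\cT_e$ has the form $(x,y)=(i,j)+M(\alpha,\beta)+O(1)$ with
$\alpha,\beta\in\Gamma$. We have $\rho_1(i)=M-O(1)$ and $\rho_2(j)=M-O(1)$,
while $(t-1)\alpha$ and $(t-1)\beta$ are integers. Hence
\begin{equation}\label{eq:rho-corner}
\rho_1(x)\equiv\alpha M+O(1),\qquad\rho_2(y)\equiv\beta M+O(1)\pmod M.
\end{equation}
If $\alpha\ne0$, then $\rho_1(x)$ and $\rho_1(x+1)$ both equal $\alpha M+O(1)$,
and $x$ is not thin. The same holds for $\beta$ and $y$. We now verify the
three conditions of Proposition~\ref{prop:repair}.

(1) At a short corner, $\alpha+\beta\ge1+\frac1{192}$, and in particular
$\alpha,\beta\ne0$. Thus
\[
\rho_1(x+1)+\rho_2(y+1)=(\alpha+\beta)M+O(1)\ge M+t,
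\]
and the corner is flexible by \eqref{eq:flexible}.

(2) A main triple has $A<2$ only if $\nu=3$, and then $x$ and $y$ are both
thin. At a corner this requires $\alpha=\beta=0$, so that
$(x,y)\in\{i,i+1\}\times\{j,j+1\}$. The classes $i+1$ and $j+1$ are not thin,
by \eqref{eq:step}. Above $(i,j)$ we have $\sigma=0$, so $\nu=2$ by
\eqref{eq:sigma-nu}. Hence $\nu\ne3$ at every corner.

(3) Let $e=(i,j,k)$ and $e'=(i',j',k')$ be distinct negative triples. Both are
low, so $(i,j)\ne(i',j')$. Suppose that $i\ne i'$; the case $j\ne j'$ is the
same. A common corner of $\cT_e$ and $\cT_{e'}$ would have the same value of
$\alpha$ in both tilings, by \eqref{eq:rho-corner}. This would give
$i-i'\equiv O(1)\pmod M$. But by \eqref{eq:step}, distinct thin classes are at
cyclic distance at least $M/t-O(1)$. So there is no common corner.

Proposition~\ref{prop:repair} now gives a Latin square with
$\bl(L)\le(2\cdot1763-1)t^2=3525\,t^2$.
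\end{proof}

\begin{proof}[Proof of \eqref{eq:main49}]
Let $s=6q+1$, $M=4s+1$ and $t=1$, so that $n=2M-1=48q+9$. The only negative
triple is $(-1,-1,-1)$, and $\nu=3$ does not occur. Conditions (2) and (3) of
Proposition~\ref{prop:repair} therefore hold for every tiling. By
\eqref{eq:flexible}, a point $(x,y)$ is flexible if
\begin{equation}\label{eq:flexible-one}
x\le4s-1,\qquad y\le4s-1,\qquad x+y\ge4s.
\end{equation}

Use \eqref{eq:pinwheel} with $a=2s$. Then $U$, $R_0$ and $R_3$ are squares. Cut
$R_1$ and $R_2$ as follows.
\begin{center}
\small
\begin{tabular}{@{}lllr@{}}
\toprule
& part & size of each tile & tiles\\
\midrule
$R_1$ & $[2s,3s]\times[0,s]$ & $s\times s$ & $1$\\
& $[3s,4s+1]\times[0,s]$ & $(s+1)\times s$ & $1$\\
& $[2s,3s-1]\times[s,2s-1]$ & $(s-1)\times(s-1)$ & $1$\\
& $[3s-1,4s+1]\times[s,2s-1]$ & $(2q+1)\times2q$ & $9$\\
$R_2$ & $[2s,3s-1]\times[2s-1,4s+1]$ & $3q\times(3q+1)$ & $8$\\
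& $[3s-1,4s]\times[2s-1,4s+1]$ & $(s+1)\times(s+1)$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The short corner in the second line is $(3s,s)$. Those in the fourth line have
\[
3s-1\le x\le4s-2q,\qquad s+2q\le y\le2s-1.
\]
Those in the fifth line have
\[
2s+3q\le x\le3s-1,\qquad2s-1\le y\le4s-3q.
\]
Since $q\ge1$, all of them satisfy \eqref{eq:flexible-one}. The tiling has $25$
tiles, so Proposition~\ref{prop:repair} gives $\bl(L)\le49$. This completes the
proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Let $B$ be a set of at most $C$ entries that meets every transversal. Disjoint
transversals contain different members of $B$. For a random transversal, the
probabilities of using the members of $B$ sum to at least one. In the random
sample, a transversal survives only if some member of $B$ is retained.
\end{proof}

\section{Concluding remarks}

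The squares of Theorem~\ref{thm:main} constrain any proof of Ryser's
conjecture. An argument that is unaffected by the deletion of boundedly many
entries cannot succeed. On these squares it would have to locate one of a
bounded number of exceptional entries and use it.

Our method stops short of a counterexample. A tile with sides close to $p$ adds
triples whose coordinate sum differs from that of a main triple by about $\pm p$
modulo $M$. A transversal that uses such an entry escapes the congruence behind
\eqref{eq:b-large}. We expect our squares to have transversals through these
entries, but we have not proved this. We also do not know the least possible
constant in Theorem~\ref{thm:main}, nor whether there are squares of arbitrarily
large odd order in which a single entry meets every transversal.

\appendix
\section{Checks in the case of one thin class}\label{app:checks}

The two calculations below illustrate Section~\ref{sec:signed} and are not
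needed for the proofs.

\subsection{The array in terms of levels}
Let $t=1$ and $M=m+1$, and represent classes by $0,\dots,m$. Then \eqref{eq:A}
reads
\[
A(i,j,k)=
\begin{cases}
4,&i+j+k=m-1,\\
2,&i+j+k=2m-1\text{ and }\max\{i,j,k\}<m,\\
2,&i+j+k=2m,\\
-1,&i=j=k=m,\\
0,&\text{otherwise}.
\end{cases}
\]
Suppose that $A>0$ on a diagonal with $b$ triples of level $2m-1$ and $c$ of
level $2m$. Equation \eqref{eq:count} becomes
\[
mb+(m+1)c=m^2+m+1.
\]
Its only solution in nonnegative integers is $(b,c)=(m,1)$. A single triple of
level $2m$ cannot contain the class $m$ in all three coordinates.

\subsection{Order five}
Take the classes $\{1,2\}$, $\{3,4\}$, $\{5\}$ in each coordinate. One lift of
the array used for Theorem~\ref{thm:two} is
\[
\begin{array}{cc|cc|c}
3&4&1&2&5\\
4&3&2&1&\cdot\\ \hline
1&2&3&5&4\\
2&1&5&4&3\\ \hline
5&\cdot&4&3&1
\end{array}
\]
Trying each of the four entries of the last row confirms directly that it has
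no transversal.

\end{document}
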